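\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\pure}{pure}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the classification of\\
       2-dimensional obstructions to shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An obstruction to shellability is a nonshellable simplicial complex whose proper
restrictions are shellable. Hachimori and Kashiwabara classified the obstructions of
dimension $\le 2$. We give a short, elementary proof of their theorem. Apart from two
immediate cases, a partial shelling that gets stuck defines a double cover, and a
shortest path of triangles between the two sheets projects to an induced cylinder or
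M\"obius band. The argument also recovers Wachs's bound of seven vertices and the
extendable shellability of the pure $2$-skeletons of $2$-dimensional
hereditary-shellable complexes.
\end{abstract}

\section{Introduction}

All simplicial complexes here are finite and abstract. The vertex set of a complex
$\Gamma$ is $V(\Gamma)$. Faces of dimension $1$ and $2$ are \textit{edges} and
\textit{triangles}, and we abbreviate $\{a,b,c\}$ to $abc$. The faces of dimension $i$
generate the \textit{pure $i$-skeleton} $\pure_i(\Gamma)$. The faces lying in a set
$W\subseteq V(\Gamma)$ form the \textit{restriction} $\Gamma[W]$.

We use shellability in the nonpure sense of Bj\"orner and Wachs~\cite{BW}. A sequence
of distinct facets is a \textit{partial shelling} if each facet $\sigma$ after the
first meets the complex generated by its predecessors in a pure complex of dimension
$\dim\sigma-1$. It is a \textit{shelling} if it includes every facet, and $\Gamma$ is
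\textit{shellable} if a shelling exists. An \textit{obstruction} to a property is a
complex that lacks the property although all its proper restrictions have it. When no
property is named, shellability is meant.

The study of obstructions goes back to Wachs~\cite{W}. She showed that the only one
of dimension $\le1$ is the complex $2K_2$ formed by two disjoint edges, and that those
of dimension $2$ have at most seven vertices. Among her examples are $M_5$, $M_6$ and
$M_7$, where the \textit{band} $M_n$ $(n\ge5)$ has vertex set $\Z_n$ and facets
$\{i,i+1,i+2\}$.

Hachimori and Kashiwabara~\cite{HK} then found all obstructions of dimension $2$.
Their proof distinguishes the edges that lie in two or more triangles and studies how
these edges sit in vertex links. It uses an explicit shelling, a Mayer--Vietoris
argument, and a case analysis showing that the relevant links contain exactly two such
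edges. After this the number of vertices is bounded, a band is grown one triangle at
a time, and further triangles are excluded.

In Section~\ref{sec:main} we replace that analysis with two short lemmas.
Lemma~\ref{lem:stuck} reads off a $\Z_2$-cocycle from a partial shelling that cannot
be continued. Lemma~\ref{lem:band} takes a shortest path of triangles in the associated
double cover. No vertex can stay on this path for more than three triangles, and only
one vertex leaves at each step, so the path closes up to a band. Its minimality also
shows that the band is induced. The only results quoted in the proof are the
rearrangement lemma of~\cite{BW} and Hall's marriage theorem. In particular, we do not
assume Wachs's bound.

Some ingredients are borrowed. Treating triangles and edges separately is common to
\cite{W} and~\cite{HK}. The local condition (L) below appears in Wachs's proof, and
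both papers locate the failure of shellability at a single vertex and detect it in
first homology; Lemma~\ref{lem:stuck} is a variant of that step. Passing to a double
cover is a standard way to find shortest odd or homologically nontrivial cycles, see
for example~\cite{E}.

Section~\ref{sec:cor} deduces the results of~\cite{HK} on partitionability and
sequential Cohen-Macaulayness in dimension $\le2$, and the theorem of~\cite{HK2} on
extendable shellability.

\section{Obstructions to shellability in dimension 2}
\label{sec:main}

We begin with two standard facts. Let a nonempty partial shelling of a pure
$2$-dimensional complex generate the subcomplex $\Sigma$. By definition, a triangle
$\sigma\notin\Sigma$ can be appended exactly when
\begin{itemize}
\item[(S)] $\sigma$ has at least two edges in $\Sigma$, or it has one edge in $\Sigma$
and the opposite vertex is not in $\Sigma$.
\end{itemize}
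In the second fact, a skeleton with no faces of the required dimension counts as
shellable and connected.

\begin{prop}\label{prop:split}
A complex $\Gamma$ of dimension $\le2$ is shellable if and only if $\pure_2(\Gamma)$
is shellable and $\pure_1(\Gamma)$ is connected.
\end{prop}
\begin{proof}
The rearrangement lemma~\cite[Lemma~2.6]{BW} says that a shellable complex has a
shelling in order of weakly decreasing dimension. Such a shelling begins with a
shelling of $\pure_2(\Gamma)$, and each facet of positive dimension after the first
meets an earlier one. Conversely, shell the triangles, add the remaining edges so
that the complex stays connected, and finish with the isolated vertices.
\end{proof}

For a complex $\Delta$ we write $\Delta_W=\pure_2(\Delta[W])$. The following pure
complexes will turn out to be the pure $2$-skeletons of the $2$-dimensional
obstructions.

\begin{defn}
A complex is \textit{basic} if it is isomorphic to one of the following.
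\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I)] Two disjoint triangles $abc$ and $def$.
\item[(II)] Two triangles $vab$ and $vcd$ on five vertices, together with any set of
triangles in $\{a,b,c,d\}$.
\item[(III)] The band $M_5$, $M_6$ or $M_7$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:basic}
A basic complex $\Delta$ is nonshellable, and $\Delta_W$ is shellable for every
$W\subsetneq V(\Delta)$.
\end{lemma}
\begin{proof}
In types (I) and (II), whichever of the two named triangles comes later violates (S).
For type (III), note that a step allowed by (S) never lowers the Euler characteristic,
which starts at $1$. But $M_n$ has Euler characteristic $n-2n+n=0$.

In types (I) and (II), $\Delta_W$ has at most one triangle or at most four vertices,
so any order of its triangles is a shelling. In type (III) we may assume that
$W\subseteq\{1,\dots,n-1\}$. The triangles in $W$ are then among $123,234,345,456$.
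If $W$ contains two of these, it contains those between them, so the listed order
gives a shelling.
\end{proof}

A $2$-dimensional obstruction is \textit{edge-minimal} if no obstruction with the same
vertices and triangles has a proper subset of its edges. We can now state the
classification.

\begin{thm}[Hachimori and Kashiwabara~\cite{HK}]\label{thm:main}
Up to isomorphism, there are exactly twelve edge-minimal $2$-dimensional obstructions
to shellability. They are $M_5$, $M_6$, $M_7$ and the nine complexes with the following
facets.
\[
\begin{array}{ll@{\qquad}ll}
A_1: & abc,\ def,\ ad,\ be,\ cf       & B_{10}: & vab,\ vcd,\ abc\\
A_2: & abc,\ def,\ ad,\ ae,\ bd,\ be  & B_{20}: & vab,\ vcd,\ abc,\ abd\\
A_3: & abc,\ def,\ ad,\ ae,\ be,\ bf  & B_{11}: & vab,\ vcd,\ abc,\ acd\\
B_{00}: & vab,\ vcd,\ ac              & B_{21}: & vab,\ vcd,\ abc,\ abd,\ acd\\
 &                                    & B_{22}: & vab,\ vcd,\ abc,\ abd,\ acd,\ bcd
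\end{array}
\]
A complex of dimension $\le2$ is an obstruction to shellability if and only if it is
$2K_2$ or arises from one of these twelve by adding a possibly empty set of edges
between its vertices.
\end{thm}

In the notation of~\cite{HK}, the complexes $A_i$ form the family (1a)--(1c), $B_{00}$
is (2), the other $B_{pq}$ form the family (3a)--(3e), and the bands form the family
(4a)--(4c).

To prepare for the proof, consider the following condition on a pure $2$-dimensional
complex $\Delta$.
\begin{itemize}
\item[(L)] If two triangles $vab$ and $vcd$ meet only in $v$, then at least one of
$vac$, $vad$, $vbc$, $vbd$ is a triangle.
\end{itemize}
It passes from $\Delta$ to every $\Delta_W$. Call two triangles \textit{adjacent} if
they meet in an edge, and let $d$ be the distance in the resulting graph on the
triangles. Under (L),
\begin{equation}\label{eq:near}
\sigma\cap\tau\neq\emptyset\quad\Longrightarrow\quad d(\sigma,\tau)\le2 .
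\end{equation}
Consequently, triangles in the same connected component of $\Delta$ are at finite
distance.

A \textit{twist} of $\Delta$ is a function $\varphi$ from its edges to $\Z_2$ that sums
to $0$ around every triangle and to $1$ around some cycle of edges. In other words, it
is a $1$-cocycle that is not a coboundary.

\begin{lemma}\label{lem:stuck}
Let $\Delta$ be a connected pure $2$-dimensional complex satisfying {\rm(L)}. If some
maximal partial shelling of $\Delta$ is not a shelling, then some $\Delta_W$ has a
twist.
\end{lemma}
\begin{proof}
Let $\Sigma\ne\Delta$ be generated by this partial shelling. Call a face \textit{old}
if it is in $\Sigma$, and \textit{new} otherwise. By (S) and maximality,
\begin{itemize}
\item[(a)] every new triangle has at least two new edges.
\end{itemize}
Any two triangles are at finite distance, so some new triangle has an old edge. By (S),
all its vertices are old.

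We can therefore follow the partial shelling up to the first moment at which the set
$W$ of vertices used so far contains a new triangle. This does not happen at the first
step, and each later step introduces at most one vertex. If $v$ is the vertex introduced
at that moment, then
\begin{itemize}
\item[(b)] every new triangle of $\Delta_W$ contains $v$.
\end{itemize}
Define $\varphi$ on the edges of $\Delta_W$, for $a,b\ne v$, by
\[
\varphi(va)=\begin{cases}0&\text{if $va$ is old,}\\ 1&\text{if $va$ is new,}\end{cases}
\qquad
\varphi(ab)=\begin{cases}\varphi(va)+\varphi(vb)&\text{if }vab\in\Delta,\\
0&\text{otherwise.}\end{cases}
\]
If $ab$ is old and $vab\in\Delta$, then by (a) the edges $va$ and $vb$ are both old or
both new. Thus $\varphi$ vanishes on all old edges. It sums to $0$ around the triangles
through $v$ by construction, and around the other triangles of $\Delta_W$ because they
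are old by (b).

Finally, by (a) and (b), a new triangle of $\Delta_W$ has a new edge $vw$. The triangles
used up to the chosen moment form a connected complex with vertex set $W$, so a path of
old edges joins $w$ to $v$ in $\Delta_W$. Together with $vw$ it forms a cycle around
which $\varphi$ sums to $1$.
\end{proof}

\begin{lemma}\label{lem:band}
Let $\Delta$ be a pure $2$-dimensional complex satisfying {\rm(L)}. If $\Delta$ has a
twist $\varphi$, then $\Delta_U\cong M_n$ for some $U\subseteq V(\Delta)$ and some
$n\ge5$.
\end{lemma}
\begin{proof}
Let $\widetilde\Delta$ be the double cover defined by $\varphi$. Its vertex set is
$V(\Delta)\times\Z_2$, and its facets are
\[
\{(a,\varepsilon),\ (b,\varepsilon+\varphi(ab)),\ (c,\varepsilon+\varphi(ac))\}
\qquad(abc\in\Delta,\ \varepsilon\in\Z_2).
\]
Since $\varphi$ sums to $0$ around triangles, the projection to $\Delta$ maps the star
of each vertex isomorphically onto the star of its image. Hence $\widetilde\Delta$
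satisfies (L). Let $x\mapsto x'$ be the automorphism that exchanges the two vertices
over each vertex of $\Delta$. The vertices $x$ and $x'$ are not neighbors and have no
common neighbor.

A cycle around which $\varphi$ sums to $1$ lifts to a path from some $x$ to $x'$. So
$d(\sigma,\sigma')$ is finite for some triangle $\sigma$ of $\widetilde\Delta$. Let $n$
be the least value of $d(\sigma,\sigma')$, attained by a path
$\sigma_0,\sigma_1,\dots,\sigma_n=\sigma_0'$ of triangles. Extend the path to all integer
indices by $\sigma_{i+n}=\sigma_i'$. By the choice of $n$, every segment
$\sigma_i,\dots,\sigma_{i+n}$ is a shortest path, so
\begin{equation}\label{eq:geo}
d(\sigma_k,\sigma_l)=l-k\qquad\text{whenever }0\le l-k\le n .
\end{equation}

The triangle $\sigma_0$ meets $\sigma_1$ and $\sigma_2$ but is disjoint from $\sigma_0'$,
so $n\ge3$. By \eqref{eq:near} and \eqref{eq:geo}, $\sigma_i$ is therefore disjoint from
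$\sigma_{i+3}$. Let $x_i$ be the unique vertex of $\sigma_i\setminus\sigma_{i+1}$. All
three vertices of $\sigma_i$ must leave during the next three steps, and hence
\[
\sigma_i=\{x_i,x_{i+1},x_{i+2}\},\qquad x_{i+n}=x_i' .
\]
The vertex $x_2$ is a neighbor of $x_0$, $x_3$ and $x_4$. Since $x_0$ and $x_n$ have no
common neighbor, $n\ge5$.

We claim that no triangle contains both $x_i$ and $x_j$ when $3\le j-i\le n$. Choose
$k\in\{i-2,i-1,i\}$ and $l\in\{j-2,j-1,j\}$ with $l-k=\min(j-i+2,\,n)$. Then
$x_i\in\sigma_k$ and $x_j\in\sigma_l$, and $d(\sigma_k,\sigma_l)\ge5$ by \eqref{eq:geo}.
A triangle containing $x_i$ and $x_j$ would be within distance $2$ of both $\sigma_k$
and $\sigma_l$ by \eqref{eq:near}, which is impossible.

Now read the indices modulo $2n$. By the claim, the $2n$ vertices $x_i$ are distinct,
and any triangle on them has indices at pairwise cyclic distance $\le2$. As $2n\ge10$,
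these indices are consecutive, so the triangle is some $\sigma_i$. The vertices $x_i$
form the full preimage of an $n$-element set $U\subseteq V(\Delta)$. Every triangle of
$\Delta_U$ thus lifts to some $\sigma_i$, and $\Delta_U\cong M_n$.
\end{proof}

The two lemmas combine as follows.

\begin{prop}\label{prop:key}
Let $\Delta$ be a pure $2$-dimensional complex such that no $\Delta_W$ is basic. Then
every partial shelling of $\Delta$ extends to a shelling.
\end{prop}
\begin{proof}
The complex is connected, since the vertices of two triangles in different components
would give type (I). It satisfies (L), since the five vertices of a violation would
give type (II). If the conclusion fails, then Lemmas~\ref{lem:stuck} and~\ref{lem:band}
give $\Delta_U\cong M_n$ for some $U$ and some $n\ge5$. For $n\le7$ this is type (III).
For $n\ge8$ the only triangles of $M_n$ in $\{1,2,3,5,6,7\}$ are $123$ and $567$, which
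is type (I).
\end{proof}

It remains to account for the edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two edges in different components of a graph induce $2K_2$. So by
Proposition~\ref{prop:split}, $2K_2$ is the only obstruction of dimension $\le1$, and a
$2$-dimensional complex $\Gamma$ is an obstruction exactly when
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $\Gamma_W$ is nonshellable for $W=V(\Gamma)$ and for no other $W$, and
\item[(ii)] no restriction of $\Gamma$ is $2K_2$.
\end{itemize}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:basic}, condition (i) says that
$\pure_2(\Gamma)$ is basic and has vertex set $V(\Gamma)$. Assume this from now on.

Condition (ii) says that the graph of nonedges of $\Gamma$ has no chordless $4$-cycle.
The nonedges of a basic complex form $K_{3,3}$ in type (I) and a subgraph of the
$4$-cycle $ac,cb,bd,da$ in type (II). For $M_5$, $M_6$ and $M_7$ they form an edgeless
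graph, a matching and a $7$-cycle, respectively. None of these graphs has a $3$-cycle,
so their $4$-cycles have no chords. Thus (ii) holds exactly when the nonedges of
$\Gamma$ contain no $4$-cycle at all. This property survives the addition of edges to
$\Gamma$. We therefore only have to find, for each basic complex, the minimal sets $H$
of added edges that meet every $4$-cycle of nonedges.

In type (III), $H$ is empty, and we obtain the three bands.

In type (II), suppose that $p$ of the triangles $abc,abd$ and $q$ of the triangles
$acd,bcd$ are present. By the symmetries $a\leftrightarrow b$, $c\leftrightarrow d$ and
$ab\leftrightarrow cd$, the complex depends only on $p$ and $q$, and we may take
$2\ge p\ge q\ge0$. If $p>0$, then $H$ is empty. If $p=0$, then $H$ consists of one of
the four equivalent nonedges. We obtain the six complexes $B_{pq}$.

In type (I), the bipartite graph $H$ must join each pair in $\{a,b,c\}$ to each pair in
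$\{d,e,f\}$. Equivalently, any two vertices on one side must together have at least two
neighbors in $H$. A perfect matching is minimal with this property, and it gives $A_1$.
If $H$ contains no perfect matching, then Hall's condition fails for a single vertex or
for a whole side. So $H$ has an isolated vertex, say $c$. The requirement now says
precisely that $a$ and $b$ each have at least two neighbors, and minimality says that
each has exactly two. The two neighborhoods are equal or different, giving $A_2$ or
$A_3$.

Finally, the twelve complexes are pairwise nonisomorphic. The $1$-dimensional facets of
$A_1$, $A_2$ and $A_3$ form a matching, a cycle and a path, and the numbers of vertices
and triangles separate all other pairs except $(B_{20},B_{11})$ and $(B_{21},M_5)$. In
each of these two pairs, only the first member has an edge lying in three triangles.
\end{proof}

\section{Partitionability, sequential Cohen-Macaulayness, and extendable shellability}
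\label{sec:cor}

A complex is \textit{partitionable} if its faces, including $\emptyset$, can be
partitioned into intervals $[\tau_\sigma,\sigma]$, one for each facet $\sigma$. It is
\textit{sequentially Cohen-Macaulay} if, in each of its pure skeletons, the link of every
face (including $\emptyset$) has vanishing reduced integral homology below its top
dimension; see~\cite{D}. Shellable complexes have both properties, by
\cite[Section~2]{BW} and \cite[Section~III.2]{St}.

\begin{cor}[\cite{HK}]
In dimensions $\le2$, shellability, partitionability and sequential Cohen-Macaulayness
have the same obstructions.
\end{cor}
\begin{proof}
We first show that an obstruction to shellability of dimension $\le2$ has neither of
the other two properties. It is $2K_2$, or its pure $2$-skeleton is basic and contains
all its vertices.

For $2K_2$ and type (I), the top pure skeleton is disconnected. For type (II), the link
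of $v$ in that skeleton is $2K_2$. For type (III), the skeleton is connected and has
Euler characteristic $0$, so its first homology is nonzero. Hence the complex is not
sequentially Cohen-Macaulay.

Suppose that it has a partition. A face lying in only one facet $\sigma$ must contain
$\tau_\sigma$. For $2K_2$ and type (I), this puts $\emptyset$ in two intervals. For
type (II), it puts $\{v\}$ in the intervals of both $vab$ and $vcd$. For type (III), the
intervals of the triangles together contain exactly the $2n$ edges and $n$ triangles of
$M_n$. In each such interval, the number of vertices minus the number of edges plus the
number of triangles is $1$ if $\tau_\sigma\in\{\emptyset,\sigma\}$, and $0$ otherwise.
These intervals therefore contain at least $n$ vertices, and more than $n$ if one of
them contains $\emptyset$. So they contain every vertex but not $\emptyset$. This is
impossible, because the interval containing $\emptyset$ also contains a vertex.

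Let $\mathcal P$ be either property. Since shellability implies $\mathcal P$, we have
shown that each obstruction to shellability of dimension $\le2$ is an obstruction to
$\mathcal P$. Conversely, an obstruction to $\mathcal P$ of dimension $\le2$ is
nonshellable, so one of its restrictions is an obstruction to shellability. That
restriction lacks $\mathcal P$, and must be the whole complex.
\end{proof}

A complex is \textit{hereditary-shellable} if all its restrictions, itself included, are
shellable. A pure complex is \textit{extendably shellable} if each of its partial
shellings extends to a shelling. The following later theorem of Hachimori and
Kashiwabara generalizes a result of Bj\"orner and Eriksson~\cite{BE} on matroids of rank
$3$. It is already contained in the argument of Section~\ref{sec:main}.

\begin{cor}[\cite{HK2}]
If $\Gamma$ is $2$-dimensional and hereditary-shellable, then $\pure_2(\Gamma)$ is
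extendably shellable.
\end{cor}
\begin{proof}
Every $\Gamma_W$ is shellable by Proposition~\ref{prop:split}, so none is basic by
Lemma~\ref{lem:basic}. Apply Proposition~\ref{prop:key} to $\pure_2(\Gamma)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BE}
A.~Bj\"orner and K.~Eriksson,
Extendable shellability for rank 3 matroid complexes,
\textit{Discrete Math.} \textbf{132} (1994), 373--376.

\bibitem{BW}
A.~Bj\"orner and M.~L.~Wachs,
Shellable nonpure complexes and posets.~I,
\textit{Trans. Amer. Math. Soc.} \textbf{348} (1996), 1299--1327.

\bibitem{D}
A.~M.~Duval,
Algebraic shifting and sequentially Cohen-Macaulay simplicial complexes,
\textit{Electron. J. Combin.} \textbf{3} (1996), R21.

\bibitem{E}
J.~Erickson,
Shortest non-trivial cycles in directed surface graphs,
in \textit{Proc. 27th Annual Symposium on Computational Geometry}, 2011, 236--243.

\bibitem{HK}
M.~Hachimori and K.~Kashiwabara,
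Obstructions to shellability, partitionability, and sequential Cohen-Macaulayness,
\textit{J. Combin. Theory Ser. A} \textbf{118} (2011), 1608--1623; arXiv:1003.2037.

\bibitem{HK2}
M.~Hachimori and K.~Kashiwabara,
Hereditary-shellable simplicial complexes, preprint, June 2014,
\texttt{https://www.sk.tsukuba.ac.jp/\string~hachi/archives/ots-free.pdf}.

\bibitem{St}
R.~P.~Stanley,
\textit{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{W}
M.~L.~Wachs,
Obstructions to shellability,
\textit{Discrete Comput. Geom.} \textbf{22} (1999), 95--103; arXiv:math/9707216.

\end{thebibliography}

\end{document}
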